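\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\Fl}{{\bf F}_\ell}
\newcommand{\Flb}{\overline{\bf F}_\ell}
\newcommand{\PP}{{\bf P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\Hr}{{\rm H}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A reciprocity law in weight one]{Determinants of cohomology, Merel's number and a reciprocity law for torsion in weight one}
\author{Claude}
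\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime. The $q$-new part of the weight one coherent cohomology of a modular curve with $\Gamma_0(q)$-structure is finite. We determine its order modulo $q$, up to roots of unity of bounded order: it is a power of Merel's number $\prod_{k<q/2}k^k$, with exponent proportional to the degree of the curve. In an equivariant version, the elliptic points of order three contribute a Jacobi sum. The proof is a Riemann-Roch calculation with values in a ray class group. We apply the result to lattices of modular forms of all weights, to Mazur's Eisenstein Hecke algebra, and to mod $\ell$ Galois representations which are unramified at $\ell$.
\end{abstract}

\maketitle

\centerline{\sc Contents}
\medskip

\noindent \S 1. Introduction\\
\S 2. Determinants and spin curves\\
\S 3. The main calculation\\
\S 4. Lattices of modular forms and Galois structure\\
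\S 5. Galois representations of weight one
\medskip

\section{Introduction}

Let $Y$ be a compactified modular curve of level $N$ over $\Z$ or $\Z[1/N]$, and let $\omega$ be its Hodge bundle. Let $q\geq 5$ be a prime which does not divide $N$, and let $C$ be the curve obtained from $Y$ by adding a $\Gamma_0(q)$-structure. The degeneracy maps $f(z)\mapsto f(z)$ and $f(z)\mapsto qf(qz)$ give homomorphisms
$$
\psi^i:\Hr^i(Y,\omega)^{\oplus 2}\to \Hr^i(C,\omega),\qquad i=0,1.
$$
In characteristic zero no form of weight one is new at $q$. The kernels and cokernels of the $\psi^i$ are finite of order prime to $q$, and $\psi^0$ is injective. We define the {\sl order of the $q$-new cohomology} to be
\begin{equation}\label{defh}
h(Y,q)=\frac{\#{\rm coker}(\psi^1)}{\#{\rm ker}(\psi^1)\cdot\#{\rm coker}(\psi^0)}.
\end{equation}

Torsion in $\Hr^1(C,\omega)$ corresponds to mod $\ell$ forms of weight one which do not lift to characteristic zero. The first such form was found by Mestre (see [Ed]), and many others by Buzzard [Bu] and Schaeffer [Sc]. Calegari and Geraghty [CG] relate this torsion to deformations of mod $\ell$ Galois representations which are unramified at $\ell$, and Calegari [Ca] produces $q$-new classes by level raising. These works consider one prime $\ell$ at a time. The primes which occur are erratic and can be large. The data in [Sc] suggest rapid growth of the torsion, like that conjectured by Bergeron and Venkatesh [BV] for arithmetic $3$-manifolds.

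The purpose of this paper is to show that the contributions of the different primes $\ell$ are tied together by a reciprocity law. Put
$$
M_q=\prod_{k=1}^{(q-1)/2}k^k\ \in\ \Fq^*.
$$

\begin{thm}\label{main}
Let $d$ be the degree of $Y$ over the $j$-line.
\begin{enumerate}
\item[a.] Suppose that $N$ is a product of two coprime integers $\geq 3$, and that $Y=X(N)$ is the Katz-Mazur model over $\Z$, so that $d=\#\GL_2(\Z/N)/2$. Then
$$
h(Y,q)^{144}\equiv \pm\, M_q^{16d}\pmod q .
$$
\item[b.] Suppose that $Y$ is a neat modular curve over $\Z[1/N]$ (see \S\ref{curves}), for example $X_1(N)$ with $N\geq 5$. Then the same congruence holds up to a unit of $\Z[1/N]$.
\end{enumerate}
\end{thm}

In $\Fq^*\otimes\Z[1/6]$, part (a) reads $h(Y,q)=M_q^{d/9}$.

Our starting point is the work of Chinburg, Pappas and Taylor [CPT], continued in [Pa]. They use cubic structures to obtain Riemann-Roch formulas with bounded denominators in ideal class groups, and they compute the Steinitz classes of lattices of weight two forms. Assuming a Birch and Swinnerton-Dyer conjecture, they deduce a relation among the primes dividing a Tate-Shafarevich group. They ask whether relations of this kind can be reached without $L$-values. In weight one the finite group of interest is itself a coherent cohomology group, so no conjecture intervenes. The other new feature here is that we compute in a {\sl ray} class group, namely $\Fq^*/\{\pm1\}$. The formula then has content even in the absence of a group action.

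The number $M_q$ first arose in a different problem. Let $p\geq 5$ be a prime dividing $q-1$, and let $g_p$ be the $\Z_p$-rank of the Hecke algebra of $S_2(\Gamma_0(q))$ completed at the Eisenstein maximal ideal above $p$ (Mazur [Ma]). Merel [Me, Th\'eor\`eme 2] proved that $g_p>1$ if and only if $M_q$ is a $p$-th power. For $N=12$ we have $d=2^8\cdot 3^2$, so Theorem \ref{main} gives:

\begin{cor}\label{mazur}
One has $g_p>1$ if and only if $h(X(12),q)$ is a $p$-th power modulo $q$.
\end{cor}

The theorem also governs lattices of forms of every weight. Let $k\geq 1$ and $k'=q(k-1)+1$. Restriction to the two components of $C$ modulo $q$ gives an exact triangle
\begin{equation}\label{serre}
\RG(Y_{\Fq},\omega^{k'})\to \RG(C_{\Fq},\omega^{k})\to \RG(Y_{\Fq},\omega^{k}).
\end{equation}
For $k=2$ this is Serre's congruence between weights $2$ and $q+1$ (see [Se]). Each of the three complexes is the reduction of a perfect complex over $\Z$, whose determinant has a generator which is unique up to sign. Hence (\ref{serre}) has a determinant $\varepsilon_k\in\Fq^*/\{\pm1\}$. It is the ratio of the middle generator to the product of the outer two.

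\begin{thm}\label{lattices}
Let $Y=X(N)$ over $\Z$, with $12\,|\,N$. Then $\varepsilon_k\equiv\pm h(Y,q)$ for all $k\geq 1$. In particular $\varepsilon_k^{144}=\pm M_q^{16d}$.
\end{thm}

Next we consider the action of $\GL_2(\Z/N)$. In the following fixed point formula the fixed locus is horizontal, whereas in [CPT] it is vertical.

\begin{thm}\label{fixed}
Suppose that $q=J\bar J$ splits in $\Z[\zeta_3]$, so that $J$ is a cubic Jacobi sum up to a unit. Let $N\geq 4$ be prime to $3$, and let $Y=X(N)$ over $\Z[1/3N]$. Let $g\in\GL_2(\Z/N)$ have order $3$, and let $r$ be the number of its fixed points in $Y(\overline\Q)$. Define $h_g$ by (\ref{defh}), using the $g$-invariant parts of the cohomology groups. Then, for some unit $u$ of $\Z[\zeta_3,1/3N]$,
$$
\bigl(h(Y,q)/h_g^{3}\bigr)^{9}\equiv u\,\bar J^{\,6r}\pmod J .
$$
\end{thm}

Finally, the reciprocity law forces certain number fields to exist. Let $\chi_{-4}$ be the quadratic character of conductor $4$. Call an odd prime $\ell\neq q$ {\sl exotic for $q$} if there is a continuous representation ${\rm Gal}(\overline\Q/\Q)\to\GL_2(\Flb)$ which is unramified at $\ell$, has determinant $\chi_{-4}$ and conductor dividing $16q$, and whose image contains a conjugate of $\SL_2(\Fl)$.

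\begin{thm}\label{galois}
The element $M_q^{192}$ lies in the subgroup of $\Fq^*$ generated by $-1$, $2$ and the primes which are exotic for $q$. In particular, suppose that $p\geq 5$ divides $q-1$, that $2$ is a $p$-th power modulo $q$, and that $g_p=1$. Then some prime which is not a $p$-th power modulo $q$ is exotic for $q$.
\end{thm}

For example, the last hypotheses hold for $(p,q)=(5,151)$.

We now describe the proof of Theorem \ref{main}. The Kodaira-Spencer map makes $\omega$ a square root of the logarithmic canonical bundle. Mumford's isomorphism then expresses $(\det\RG(\omega))^{12}$ in terms of the Deligne pairing $\la\omega,\omega\ra$, which is multiplicative in covers. In \S 2 we find the leading term of this expression when a curve breaks into two components. In \S 3 we apply the result to $C$ modulo $q$. This yields an isomorphism between $\la\omega,\omega\ra$ and its $q$-th power over $\Fq$, that is, an element of $\Fq^*$. On the Legendre line the element turns out to be the discriminant of the Hasse polynomial.

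The behavior of Mumford's isomorphism under clutching was exploited, at the archimedean place, by Freixas i Montplet [Fr]. The relation between the discriminant of the Hasse polynomial and $M_q$ was found by Lecouturier [Le].

We close with some remarks. At the archimedean place, the theorem of Bost and K\"uhn [K\"u] expresses $\la\omega,\omega\ra$ through $\zeta'(-1)$. The discrete logarithm of $M_q$ can be viewed as a tame analogue of this derivative (cf.\ [Le]). Theorem \ref{main} is thus a counterpart at $q$ of the expected growth formula, with a congruence in place of a limit. Harris and Venkatesh [HV] study a different relation between weight one forms and $\Fq^*$, involving Stark units. We prove neither the growth formula nor the Birch and Swinnerton-Dyer relation of [CPT], and we have not tried to optimize the exponent $144$.

\section{Determinants and spin curves}

\subsection{}\label{pairing}
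Let $R$ be a field or a Dedekind ring. A {\sl curve} $X$ over $R$ is a projective flat local complete intersection of relative dimension one, with reduced generic fiber. Its dualizing sheaf is denoted by $K$. We write tensor products of lines multiplicatively. {\sl All identities between isomorphisms of lines are asserted only up to sign}, so that we may ignore the grading of determinants.

For line bundles $P$, $Q$ on $X$, let $\lambda(P)=\det\RG(X,P)$, and let $\la P,Q\ra$ be the Deligne pairing. We recall their properties from [KMu], [De] and [ACG, Ch.\ XIII]. Both commute with base change. The pairing is symmetric and bimultiplicative. It is locally generated by symbols $\la u,v\ra$, where $u$, $v$ are rational sections with disjoint horizontal divisors. If $D$ is an effective relative Cartier divisor, then $\la P,\O(D)\ra=P_D$, where $P_D$ denotes the norm of $P|_D$. For every line bundle $B$ there is an isomorphism, symmetric in $P$ and $Q$,
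$$
[B;P,Q]:\ \la P,Q\ra\xrightarrow{\ \sim\ }\lambda(BPQ)\,\lambda(B)\,\lambda(BP)^{-1}\lambda(BQ)^{-1}.
$$
When $Q=\O(D)$, it is obtained from $P_D=\det(BPQ|_D)\det(BQ|_D)^{-1}$ and the exact sequences of restriction to $D$. These isomorphisms satisfy
\begin{equation}\label{cube}
[B;PP',Q]=[B;P,Q]\cdot[BP;P',Q].
\end{equation}
This is the cubic structure on $\lambda$ in relative dimension one. Finally, if $f:X'\to X$ is finite and flat of degree $e$, the projection formula is the isomorphism
\begin{equation}\label{proj}
\la f^*P,f^*Q\ra\simeq\la P,Q\ra^{e},\qquad \la f^*u,f^*v\ra\mapsto\la u,v\ra^e .
\end{equation}

Suppose that $\bar X=C_1\cup C_2$ is the union of two smooth curves over a field, meeting transversally in $S$. We use a subscript $i$ for objects formed on $C_i$. The sequence $0\to P|_{C_2}(-S)\to P\to P|_{C_1}\to0$ and the restriction of symbols give
\begin{equation}\label{decomp}
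\lambda(P)=\lambda_1(P)\,\lambda_2(P(-S)),\qquad \la P,Q\ra=\la P,Q\ra_1\la P,Q\ra_2 .
\end{equation}
Writing $Q$ as a difference of effective divisors which avoid $S$, we see that under these identifications
\begin{equation}\label{decomp2}
[B;P,Q]=[B;P,Q]_1\cdot[B(-S);P,Q]_2 .
\end{equation}

\subsection{Spin curves}

\begin{Definition}
{\rm A {\sl spin curve} over $R$ is a quadruple $(X,c,L,\iota)$. Here $X$ is a curve with smooth geometrically connected generic fiber, and $c$ is a divisor in the smooth locus of $X$ which is \'etale over $R$. We put $\K=K(c)$ and require $\deg\K>0$. Finally, $L$ is a line bundle on $X$, and $\iota:L^2\to\K$ is an isomorphism over the generic fiber.}
\end{Definition}

Put $T=\O(c)_c$. Over the fraction field of $R$ we have four isomorphisms:
\begin{eqnarray}
\lambda(L)^2&\simeq&\lambda(L^2)\,\lambda(\O)\,\la L,L\ra^{-1},\label{isoA}\\
\lambda(L^2)^2&\simeq&\lambda(\K)^2\ \simeq\ \lambda(\O)^2,\label{isoB}\\
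\lambda(\O)^{12}&\simeq&\la K,K\ra\ \simeq\ \la\K,\K\ra\, T,\label{isoC}\\
\la L,L\ra^4&\simeq&\la\K,\K\ra .\label{isoD}
\end{eqnarray}
The first is $[\O;L,L]$. The second is given by $\iota$, the residues along $c$ and Serre duality; the square of $\det\O_c$ is trivialized by the trace form. The third is Mumford's isomorphism ([Mu], [De]), followed by the residue trivialization of $\K_c$. The fourth is induced by $\iota$. Together they give an isomorphism
\begin{equation}\label{mu}
\mu:\ \lambda(L)^{12}\xrightarrow{\ \sim\ }\la L,L\ra^{-2}\,T
\end{equation}
over the fraction field.

For the rest of this section, $R$ is a discrete valuation ring with uniformizer $\varpi$ and perfect residue field $k$, and $X$ is regular. Then $\iota$ extends to an isomorphism $L^2(Z)\simeq\K$ for a unique vertical divisor $Z$. A generic isomorphism $f$ between lines $A$, $B$ over $R$ has {\sl order} $n$ if $f(A)=\varpi^nB$. Its {\sl leading term} is then the reduction of $\varpi^{-n}f$.

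Let $-\delta(X)$ be the order of (\ref{isoC}). If $X$ is semistable, $\delta(X)$ is the number of geometric nodes. In general, Saito [Sa, Theorem 1] proved that $-\delta(X)$ is the Artin conductor of $X$. By Bloch's conductor formula [Bl], this is, up to sign, the degree of the localized second Chern class of $\Omega^1_{X/R}$. That class lives on the non-smooth locus and commutes with \'etale pullback. Consequently:
\begin{equation}\label{bloch}
\begin{array}{l}
\mbox{if $X'\to X$ is finite flat of degree $e$ and \'etale over the non-smooth locus,}\\
\mbox{and $X'$ is smooth over the smooth locus, then $\delta(X')=e\,\delta(X)$.}
\end{array}
\end{equation}

\begin{lemma}\label{order}
The order of $\mu$ is $2Z\cdot L+3Z\cdot c-Z^2-\delta(X)$.
\end{lemma}

\begin{proof}
The isomorphism (\ref{isoA}) has order $0$, and (\ref{isoD}) has order $4Z\cdot L+Z^2$. By Riemann-Roch for vertical divisors, the map $\lambda(L^2)\to\lambda(\K)$ has order
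$$
Z\cdot\K-\tfrac12 Z\cdot(Z+K)=Z\cdot L+\tfrac12Z\cdot c .
$$
The total is $6(Z\cdot L+\frac12 Z\cdot c)-\delta(X)-(4Z\cdot L+Z^2)$.
\end{proof}

\subsection{Degeneration}\label{degen}
Assume now that the special fiber is $\bar X=C_1\cup C_2$ as in \S\ref{pairing}, with $C_1$ and $C_2$ geometrically connected. The section $1$ identifies $\O(C_2)|_{C_1}$ with $\O(S)$, and the section $1/\varpi$ identifies $\O(C_2)|_{C_2}$ with $\O(-S)$.

\begin{lemma}\label{twist}
Let $P$, $Q$ be line bundles on $X$, and let $P'=P(C_2)$.
\begin{enumerate}
\item[a.] The leading term of $\lambda(P)\to\lambda(P')$ is the map
$$
\lambda_1(P)\,\lambda_2(P(-S))\to\lambda_1(P'(-S))\,\lambda_2(P')
$$
given by the above identifications. On the right we use (\ref{decomp}) with the two components interchanged.
\item[b.] The leading term of $\la P,Q\ra\to\la P',Q\ra$ is the map
$$
\la P,Q\ra_1\la P,Q\ra_2\to\la P(S),Q\ra_1\la P(-S),Q\ra_2
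$$
given by the canonical element of $(Q|_{C_1})_S\,(Q|_{C_2})_S^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $\varpi P'\subset P\subset P'$, with $P/\varpi P'=P|_{C_1}$ and $P'/P=P'|_{C_2}$. For finite free modules $\varpi V'\subset V\subset V'$ the analogous assertion is clear: choose a basis $e_i,f_j$ of $V'$ such that $e_i,\varpi f_j$ is a basis of $V$. Apply this to the sections of $P(D)$ and of $P(D)|_D$, where $D$ is a sufficiently ample horizontal divisor which avoids $S$.

b) We may assume that $Q=\O(D)$, with $D$ effective, horizontal and disjoint from $S$. The map is then the norm of $P|_D\to P'|_D$. The latter is an isomorphism at the points of $D\cap C_1$, and $\varpi$ times an isomorphism at those of $D\cap C_2$. The section $1$ of $Q$ takes the same value on the two branches at each node, and (b) follows.
\end{proof}

Suppose in addition that $Z=C_2$. Put $c_i=c\cap C_i$ and $\K_i=K_i(c_i)=\K|_{C_i}(-S)$, and assume that $\deg\K_i>0$. Set
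$$
L_1=L|_{C_1},\qquad L_2=L|_{C_2}(-S).
$$
Then $\iota$ induces $\iota_1:L_1^2\simeq\K_1$, and $\varpi^{-1}\iota$ induces $\iota_2:L_2^2\simeq\K_2$. We obtain two spin curves $(C_i,c_i,L_i,\iota_i)$ over $k$, with isomorphisms $\mu_i$ as in (\ref{mu}). The residues along $S$ trivialize $(L_2^2(S))_S=\K_2(S)_S$. They therefore give an isomorphism
\begin{equation}\label{nu}
\nu:\ \la L,L\ra_2=\la L_2,L_2\ra\,\la L_2^2(S),\O(S)\ra\xrightarrow{\ \sim\ }\la L_2,L_2\ra .
\end{equation}

\begin{prop}\label{key}
Identify $\lambda(L|_{\bar X})$ with $\lambda_1(L_1)\lambda_2(L_2)$ by (\ref{decomp}). Identify $\la L,L\ra\otimes k$ with $\la L_1,L_1\ra\la L_2,L_2\ra$ by (\ref{decomp}) and $\nu$. Then the leading term of $\mu$ is $\mu_1\otimes\mu_2$.
\end{prop}

\begin{proof}
We may pass to the strict henselization, so that $c$ and $S$ consist of rational points. We treat the four constituents of $\mu$ in turn.

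\smallskip
{\sl Step 1: the isomorphism (\ref{isoA}).} By (\ref{decomp2}), its reduction is $[\O;L,L]_1\cdot[\O(-S);L,L]_2$. By (\ref{cube}),
$$
[\O(-S);L,L]_2=[\O(-S);\O(S),L]_2\cdot[\O;L_2,L_2]_2\cdot[L_2;L_2,\O(S)]_2 .
$$
The first and third factors are the isomorphisms
$$
L_S\simeq\frac{\lambda_2(L)/\lambda_2(L_2)}{\lambda_2(\O)/\lambda_2(\O(-S))},\qquad
(L_2)_S\simeq\frac{\lambda_2(L_2^2(S))/\lambda_2(L_2^2)}{\lambda_2(L)/\lambda_2(L_2)}
$$
given by restriction to $S$. Identify $\lambda_2(L_2^2(S))$ with $\lambda_2(L_2^2)$ by residues, and $\lambda_2(\O(-S))$ with $\lambda_2(\O)$ by evaluation on $S$. Under these identifications and $\nu$, the reduction of (\ref{isoA}) is then the product of the isomorphisms (\ref{isoA}) for $C_1$ and $C_2$.

\smallskip
{\sl Step 2: the isomorphism (\ref{isoB}).} By Lemma \ref{twist}(a), the leading term of $\lambda(L^2)\to\lambda(\K)$ is the map
$$
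\lambda_1(L_1^2)\,\lambda_2(L_2^2(S))\to\lambda_1(\K_1)\,\lambda_2(\K_2(S))
$$
induced by $\iota_1$ and $\iota_2$. The sequences
$$
0\to K_1\to K|_{\bar X}\to K_2(S)\to0,\qquad 0\to K_2\to K_2(S)\to\O_S\to0
$$
are Serre dual to the two sequences used for $\O$ in Step 1. So, under the same identifications, the leading term of (\ref{isoB}) is the product of the isomorphisms (\ref{isoB}) for $C_1$ and $C_2$.

\smallskip
{\sl Step 3: the isomorphism (\ref{isoC}).} Residues identify $\O(S)_S$ on $C_i$ with $(K_i)_S^{-1}$. For all integers $a$, $b$ we therefore have
\begin{equation}\label{ab}
\la\K_i(aS),\K_i(bS)\ra=\la\K_i,\K_i\ra\,(K_i)_S^{\,a+b-ab}.
\end{equation}
In particular
\begin{equation}\label{KK}
\la\K,\K\ra\otimes k=\la\K_1,\K_1\ra\la\K_2,\K_2\ra\,(K_1)_S(K_2)_S .
\end{equation}
At each node choose formal coordinates with $xy=\varpi$, where $x$ restricts to a coordinate on $C_1$ and $y$ to a coordinate on $C_2$. Let $\tau\in(K_1)_S(K_2)_S$ be the product of the elements $dx\otimes dy$.

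On the stack $\overline{\M}_{g,n}$ over $\Z$, the map (\ref{isoC}) extends to an isomorphism $\lambda(\O)^{12}\simeq\la\K,\K\ra\,T\,\O(\partial)$, where $\partial$ is the boundary divisor ([Mu], [Kn], [Fr, \S 3]). Pull it back by the clutching map
$$
\overline{\M}_{g_1,n_1+s}\times\overline{\M}_{g_2,n_2+s}\to\overline{\M}_{g,n},\qquad s=\#S .
$$
Each glued node contributes to $\O(-\partial)$ the product of its two cotangent lines, and the smoothing parameter $xy$ corresponds to $dx\otimes dy$. The only invertible functions on the source are $\pm1$. So the pullback agrees, up to sign, with the product of the Mumford isomorphisms of the two factors. It follows that the leading term of (\ref{isoC}) is the product of the isomorphisms (\ref{isoC}) for $C_1$ and $C_2$, followed by multiplication by $\tau$ in (\ref{KK}).

\smallskip
{\sl Step 4: the isomorphism (\ref{isoD}).} We have $L^2|_{C_1}=\K_1$ and $L^2|_{C_2}=\K_2(2S)$. For $i=a=b=2$ the identification (\ref{ab}) is $\nu^4$. Apply Lemma \ref{twist}(b) to the two maps
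$$
\la L^2,L^2\ra\to\la\K,L^2\ra\to\la\K,\K\ra .
$$
The second contributes the gluing of $\K$ at the nodes. This matches opposite residues, so it is a sign. The first contributes the gluing of $L^2$, which is an element of
$$
(\K_1)_S\,\K_2(2S)_S^{-1}=(K_1)_S(K_2)_S .
$$
To compute it, note that $x$ is a local equation of $C_2$ at a node. So $L^2$ has a local generator $e$ with $\iota(e)=x\cdot dx/x$. On $C_1$ this is $dx$. On $C_2$ we have $\varpi^{-1}\iota(e)=-dy/y^2$, which corresponds to $-(dy)^{-1}$. The gluing element is therefore $\pm\tau$.

The isomorphism $\mu$ involves (\ref{isoC}) and the inverse of (\ref{isoD}). So the two factors $\tau$ cancel, and the proposition follows.
\end{proof}

\section{The main calculation}

\subsection{Modular curves}\label{curves}
We consider two cases.

\smallskip
(A) $N$ is a product of two coprime integers $\geq3$, and $Y=X(N)$. We regard $Y$ as a curve over $R=\Z[\zeta_N]$, and put $R_0=\Z$.

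\smallskip
(B) $N\geq 3$, and $Y=X(N)/U$ over $R=R_0=\Z[1/N]$, where $U\subset\GL_2(\Z/N)$ has surjective determinant. We assume that $Y$ is {\sl neat}: the moduli problem is representable and all the cusps are regular.

\smallskip
The curve $C$ classifies in addition an isogeny $\phi:E\to E'$ of degree $q$. Let $\pi_1,\pi_2:C\to Y$ send such a point to $E$ and to $E'$, the level structure being transported by $\phi$. Put $L=\pi_1^*\omega$. The maps $\psi^i$ of the introduction come from
$$
\psi=(\pi_1^*,\ \phi^*\pi_2^*):\ \RG(Y,\omega)^{\oplus2}\to\RG(C,L).
$$
Let $\N$ be the cone of $\psi$. In case (A), and in this section only, we compose $\pi_2$ with the automorphism ${\rm diag}(1,q^{-1})$ of $X(N)$ to make it $R$-linear. This does not change $h(Y,q)$.

We use the following standard facts; see [DR, VI.6, VII] and [KM, Ch.\ 10, 12, 13].

\smallskip
(M1) The curves $Y$ and $C$ are regular, and $Y$ is smooth over $R[1/N]$. The cusps form \'etale divisors $c$ and $c_C=c^\infty\sqcup c^0$ in the smooth loci. The map $\pi_1$ is finite flat of degree $q+1$, and over $R[1/q]$ it is \'etale outside $c^0$. The maps $\pi_1$ and $\pi_2$ identify the formal neighborhoods of $c^\infty$ and $c^0$, respectively, with that of $c$. Along $c^0$ the map $\pi_1$ is $t\mapsto t^q$ in Tate parameters.

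\smallskip
(M2) At a prime $\mathfrak q\,|\,q$ the fiber of $C$ is $C_1\cup C_2$, with transversal crossings at the supersingular points $S$. The restrictions $\pi_i|_{C_i}$ are isomorphisms. The divisor $c^\infty$ meets $C_1$, and $c^0$ meets $C_2$. The isogeny $\phi$ is Frobenius on $C_1$ and Verschiebung on $C_2$. The map $\phi^*:\pi_2^*\omega\to L$ vanishes to order one along $C_1$. On $C_2$ it is the Hasse invariant, whose divisor is $S$.

\smallskip
(M3) The Kodaira-Spencer map $\iota_Y:\omega^2\to\K_Y$ is an isomorphism over $R[1/N]$. Put $\iota_C=\pi_1^*\iota_Y$. Then
\begin{equation}\label{KS}
\iota_C\circ(\phi^*)^2=q\cdot\pi_2^*\iota_Y ,
\end{equation}
as one checks on the Tate curve.

\smallskip
Thus $(Y,c,\omega,\iota_Y)$ and $(C,c_C,L,\iota_C)$ are spin curves. At $\mathfrak q$ we take $\varpi=q$. The map $\pi_i$ is \'etale at the generic point of $C_i$, so (\ref{KS}) shows that $Z=C_2$. Hence \S\ref{degen} applies to $C$. Moreover, (\ref{KS}) shows that $\pi_1$ and $(\pi_2,\phi^*)$ identify the two spin curves $(C_i,c_i,L_i,\iota_i)$ with the fiber of $(Y,c,\omega,\iota_Y)$.

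\begin{lemma}\label{acyclic}
The map $\psi$ is a quasi-isomorphism modulo $\mathfrak q$. Its determinant there is the identification $\lambda(\omega)^2=\lambda_1(L_1)\lambda_2(L_2)=\lambda(L)$. Consequently $\N$ has finite cohomology of order prime to $q$, and
$$
h(Y,q)=\#\Hr^1(\N)/\#\Hr^0(\N).
$$
\end{lemma}

\begin{proof}
By (M2), the reduction of $\phi^*\pi_2^*$ maps $\RG(\omega)$ isomorphically to $\RG(C_2,L_2)$. The reduction of $\pi_1^*$, followed by restriction to $C_1$, maps it isomorphically to $\RG(C_1,L_1)$. So $\psi$ is triangular with respect to the sequence defining (\ref{decomp}). The last assertion follows from Nakayama's lemma and the long exact sequence of the cone.
\end{proof}

\subsection{An invariant in characteristic $q$}
A {\sl Frobenius datum} consists of a smooth projective curve $W$ over $\Fq$, not necessarily connected, disjoint reduced divisors $c$ and $S$, a finite map $F:W\to W$ of degree $q$, and an isomorphism $\xi:F^*\K\to\K(2S)$. As before, $\K=K(c)$. Consider the composition
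\begin{equation}\label{defPi}
\la\K,\K\ra\simeq\la\K(2S),\K(2S)\ra\simeq\la F^*\K,F^*\K\ra\simeq\la\K,\K\ra^q
\end{equation}
of the isomorphisms given by (\ref{ab}), by $\xi$ and by (\ref{proj}). It sends a generator $b$ to $\Pi(W)\,b^q$. The element $\Pi(W)\in\Fq^*/\{\pm1\}$ does not depend on $b$.

Suppose that $f:W'\to W$ is finite of degree $e$, \'etale outside $c$ and tame along $c$. Suppose also that $f$ commutes with $F$, and that the rest of the datum on $W'$ is the inverse image of that on $W$. Then $\K_{W'}=f^*\K_W$, compatibly with the residues along $S$. So (\ref{proj}) gives
\begin{equation}\label{mult}
\Pi(W')=\Pi(W)^e .
\end{equation}

The curve $\bar Y=Y\otimes_\Z\Fq$ carries such a datum. Identify it with $C_2$ by $\pi_2$, let $F=\pi_1|_{C_2}$, and let $\xi$ be the composition
$$
F^*\K\simeq L^2|_{C_2}=L_2^2(2S)\simeq\K(2S).
$$
The map $F$ lies over $j\mapsto j^q$. The map $\xi$ is the reduction of $q^{-1}\pi_1^*$. By (M1), at each cusp it sends $F^*(dt/t)$ to $dt/t$.

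\begin{prop}\label{Pi}
We have $\Pi(\bar Y)^6=\pm M_q^{16d}$.
\end{prop}

\begin{proof}
Put $m=(q-1)/2$. Let $W_0$ be the Legendre line, with coordinate $z$ and cusps $0,1,\infty$. Its supersingular points are the roots of the Hasse polynomial
$$
H(z)=\sum_{i=0}^m\binom mi^2z^i .
$$
This polynomial is monic with simple roots, and $H(0)=1$, $H(1)=\pm1$. The section $v=dz/(z(1-z))$ of $\K$ has divisor $\infty$. Define a Frobenius datum on $W_0$ by $F(z)=z^q$ and $\xi(F^*v)=v/H^2$.

Let $W$ be the normalization of the fiber product of $\bar Y$ and $W_0$ over the $j$-line. It has degree $6$ over $\bar Y$ and degree $d$ over $W_0$. Both maps are tame, and \'etale outside the cusps. The two maps $F$ induce a map $F$ on $W$. The two pullbacks of $\xi$ differ by a constant on each component of $W$. At a cusp above $z=0$, both send $F^*(dt/t)$ to $dt/t$ in the fiber of $\K$. So they agree, and (\ref{mult}) gives
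$$
\Pi(\bar Y)^6=\Pi(W)=\Pi(W_0)^d .
$$

We now compute $\Pi(W_0)$. Identify $\K$ with $\O(1)$ by $v\mapsto X_0$, $zv\mapsto X_1$. Identify $\O(S)$ with $\O(m)$ by $1/H\mapsto X_0^m$. Then $\xi$ becomes the standard isomorphism $F^*\O(1)=\O(q)$. Put $b=\la X_0,X_1\ra$. For coprime binary forms $G$, $G'$ we have
$$
\la G,G'\ra=\pm{\rm Res}(G,G')\,b^{\deg G\deg G'} .
$$
In particular, the last map in (\ref{defPi}) sends $b^{q^2}=\la X_0^q,X_1^q\ra$ to $b^q$.

The first map in (\ref{defPi}) is multiplication by $\rho^4$, where $\rho\in\la\K(S),\O(S)\ra$ is the element of residue $1$. The section $v/H$ of $\K(S)$ corresponds to $X_0^{m+1}$. Since $H$ is monic, $\la v/H,1\ra=\pm b^{m(m+1)}$. On the other hand,
$$
\la v/H,1\ra=\rho\prod_{H(x)=0}\frac1{x(1-x)H'(x)}=\pm\frac{\rho}{{\rm disc}(H)} .
$$
So $\rho=\pm{\rm disc}(H)\,b^{m(m+1)}$. As $1+4m(m+1)=q^2$, we get $\Pi(W_0)={\rm disc}(H)^4$.

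The value of the discriminant is known (cf.\ [Le]); we recall the calculation. Since $-m\equiv m+1$, we have $H(z)={}_2F_1(-m,m+1;1;z)=P_m(1-2z)$ in $\Fq[z]$, where $P_m$ is the Legendre polynomial. The formula of Stieltjes and Hilbert [Sz, Theorem 6.71] gives
$$
{\rm disc}\,P_m(1-2z)=\prod_{k=1}^m k^{3k-2m}(m+k)^{m-k}.
$$
In $\Fq$ we have $k^{2m}=1$ and $m+k=-(m+1-k)$. Hence ${\rm disc}(H)=\pm M_q^4/m!$. By Wilson's theorem $(m!)^4=1$. So $\Pi(W_0)=M_q^{16}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $h=h(Y,q)$ and $\Omega=\la\omega,\omega\ra$. By (M1), the line $T$ of $C$ is the square of the line $T$ of $Y$. Modulo $\mathfrak q$, this identification is the one induced by $C_1\simeq Y\otimes R/\mathfrak q\simeq C_2$. By (\ref{proj}), $\la L,L\ra=\Omega^{q+1}$. Over the fraction field of $R$, consider the composition
$$
\Omega^{-4}T^2\ \xleftarrow{\ \mu_Y^2\ }\ \lambda(\omega)^{24}\ \xrightarrow{\ (\det\psi)^{12}\ }\ \lambda(L)^{12}\ \xrightarrow{\ \mu_C\ }\ \Omega^{-2(q+1)}T^2 .
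$$
It is multiplication by a rational section $\Theta$ of $\Omega^{-2(q-1)}$.

Let $\mathfrak p$ be a prime of $R$ which does not divide $q$, and let $Z$ be the vertical divisor attached to $Y$ at $\mathfrak p$. By (M1) we have $\K_C=\pi_1^*\K_Y$ at $\mathfrak p$, so the divisor attached to $C$ is $\pi_1^*Z$. On passing from $Y$ to $C$, the numbers $Z\cdot L$ and $Z^2$ are multiplied by $q+1$. The same is true of $\delta$, by (\ref{bloch}). The number $Z\cdot c$ is multiplied by $2$. Lemma \ref{order} therefore gives
\begin{equation}\label{ordtheta}
{\rm ord}_{\mathfrak p}(\Theta)=12\,{\rm ord}_{\mathfrak p}(\det\psi)+(q-1)\bigl(2Z\cdot L-Z^2-\delta(Y)\bigr).
\end{equation}
Here ${\rm ord}_{\mathfrak p}(\det\psi)$ is the length of $\Hr^0(\N)_{\mathfrak p}$ minus that of $\Hr^1(\N)_{\mathfrak p}$.

Now let $\mathfrak q\,|\,q$. Both $\mu_Y$ and $\det\psi$ have order $0$ at $\mathfrak q$. Since $C_2^2=-\delta(C)$, the order of $\mu_C$ is $n=2q\deg\omega+3\deg c$. This does not depend on $\mathfrak q$. By Lemma \ref{acyclic} and Proposition \ref{key}, the reduction of $q^{-n}\Theta$ is the $(-2)$-th tensor power of
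\begin{equation}\label{red}
\la\omega,\omega\ra=\la L_2,L_2\ra\xrightarrow{\ \nu^{-1}\ }\la L,L\ra_2=\la F^*\omega,F^*\omega\ra\simeq\la\omega,\omega\ra^q .
\end{equation}
The norm from $R/q$ to $\Fq$ of the fourth power of (\ref{red}) is the map (\ref{defPi}) for $\bar Y$.

Choose a generator $b$ of the norm of $\Omega$ from $R$ to $R_0$. Write the norm of $q^{-n}\Theta$ as $\theta\, b^{-2(q-1)}$, with $\theta\in\Q^*$. By (\ref{ordtheta}),
$$
\theta=u\,h^{-12}x^{q-1},
$$
where $u\in R_0^*$ and $x$ is a rational number prime to $q$. By the previous paragraph, $\theta^{-2}\equiv\pm\Pi(\bar Y)$ modulo $q$. Since $x^{q-1}\equiv1$, we conclude that
$$
h^{24}\equiv\pm u^2\,\Pi(\bar Y)\pmod q .
$$
Now take sixth powers and apply Proposition \ref{Pi}. In case (A) we have $u=\pm1$. \qed

\section{Lattices of modular forms and Galois structure}

In this section $X(N)$ is regarded as a curve over $\Z$ or over a localization of $\Z$, and $\pi_2$ is the unmodified map. It commutes with the action of $\GL_2(\Z/N)$. The facts (M1)--(M3), Lemma \ref{acyclic} and the results of \S\ref{pairing} do not require geometric connectedness, and they remain valid.

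\subsection{Proof of Theorem \ref{lattices}}
On $C_2$ we have $E=E'^{(q)}$, so $L|_{C_2}=\pi_2^*\omega^q$. Hence $L^k|_{C_2}(-S)=L^{k-1}L_2=\pi_2^*\omega^{k'}$. This identification defines the triangle (\ref{serre}). For $k=1$, the map $\det\psi$ sends a generator over $\Z$ to $\pm h(Y,q)^{-1}$ times a generator. So Lemma \ref{acyclic} gives $\varepsilon_1\equiv\pm h(Y,q)$. It remains to prove that $\varepsilon_{k+1}=\varepsilon_k$.

The form $\eta^2$ is a section of $\omega$ on the generic fiber of $X(12)$, and its twelfth power is the discriminant $\Delta$. By normality it is a section over $\Z$. Its pullback to $Y$ has divisor $D=(N/12)c$. On $C_2$ the map $\pi_1\pi_2^{-1}$ is the absolute Frobenius composed with a scalar matrix. Scalars act on $X(12)$ by $\Z[\zeta_{12}]$-linear involutions which fix $\Delta$, so they multiply $\eta^2$ by a sign. Thus $\pi_1^*\eta^2$ restricts to $\eta^2$ on $C_1$ and to $\pm\eta^{2q}$ on $C_2$.

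Multiplication by $\pi_1^*\eta^2$ therefore maps the triangle (\ref{serre}) for $k$ to the triangle for $k+1$. Note that $(k+1)'=k'+q$. The three cokernels are the reductions of the finite free $\Z$-modules
$$
\omega^{k'+q}|_{qD},\qquad L^{k+1}|_{\pi_1^*D},\qquad \omega^{k+1}|_D .
$$
By (M1), $\pi_1^*D$ is the disjoint union of a copy of $D$, identified by $\pi_1$, and a copy of $qD$, identified by $\pi_2$. Trivialize the Hodge bundles there by the canonical differential of the Tate curve. This identifies the middle module with the direct sum of the other two over $\Z$. The isomorphisms $L|_{C_2}=\pi_2^*\omega^q$ and $\phi^*$ respect the canonical differentials along $c^0$. So this identification lifts the one induced by (\ref{serre}). The sequence of cokernels thus has determinant $\pm1$, and $\varepsilon_{k+1}=\varepsilon_k$. \qed

\subsection{Proof of Theorem \ref{fixed}}
We work over the principal ideal domain $R=\Z[\zeta_3,1/3N]$, and put $h=h(Y,q)$.

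The stabilizer of a geometric cusp of $Y$ has order $2N$, so $g$ fixes no cusp. At a fixed point, $g$ is induced by an automorphism of order $3$ of the elliptic curve $E$. So $g$ acts on the fiber of $\omega$ by a primitive cube root of unity, and on the cotangent line by its square. Hence the fixed scheme $\Phi\subset Y$ is \'etale of degree $r$ over $R$. The curve $E$ over $\Phi$ has multiplication by $\Z[\zeta_3]$, which we normalize by the action on the Lie algebra. It is ordinary at $J$ and $\bar J$.

The fixed scheme in $C$ is $\Phi^+\sqcup\Phi^-$, where ${\rm ker}(\phi)=E[J]$ on $\Phi^+$ and ${\rm ker}(\phi)=E[\bar J]$ on $\Phi^-$. It lies in the smooth locus, and each $\pi_i$ maps $\Phi^\pm$ isomorphically to $\Phi$. Modulo $J$ we have $\Phi^+\subset C_1$ and $\Phi^-\subset C_2$. Modulo $\bar J$ the two inclusions are interchanged.

Let $X$ be $Y$ or $C$, and let $A_X$ be the norm of the cotangent bundle along the fixed scheme. The direct image of the Hodge bundle on $X/\la g\ra$ is the sum of three invertible eigensheaves $\omega_0$, $\omega_+$, $\omega_-$, where $\omega_0$ is the sheaf of invariants. Near a fixed point, choose a generator $e$ of the Hodge bundle and a parameter $t$ which are eigenvectors for $g$. Then $\omega_0$ is generated by $te$, and the other two sheaves by $e$ and $t^2e$.

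Put $\M=\omega_+\omega_0^{-1}$. The local description gives $\omega_-=\omega_0\M^{-1}$ and $\M^3=\O(D)$, where $D$ is the sum of the components of the branch divisor, taken with signs. Since $t^3$ is a parameter on the quotient, $\la\O(D),\O(D)\ra=A_X^{-3}$. Using $[\omega_-;\M,\M]$, we obtain an isomorphism over $R$
\begin{equation}\label{lef}
\bigl(\lambda(\omega_+)\,\lambda(\omega_-)\,\lambda(\omega_0)^{-2}\bigr)^9\simeq\la\M,\M\ra^9\simeq A_X^{-3}.
\end{equation}

The map $\psi$ commutes with $g$. Through (\ref{lef}), the determinants of its three components give a generic isomorphism $\Psi:A_Y^{-6}\to A_C^{-3}$. The determinant of the invariant component generates the ideal $(h_g^{-1})$, and the product of all three generates $(h^{-1})$. With respect to bases over $R$, the map $\Psi$ is therefore a unit times $(h_g^3/h)^9$.

We now reduce modulo $J$. The group $\la g\ra$ acts freely on $S$, so (\ref{decomp}) and (\ref{decomp2}) apply to the quotient curve. They show that (\ref{lef}) for $C$ reduces to the product of the isomorphisms (\ref{lef}) for $(C_1,L_1)$ and $(C_2,L_2)$. By Lemma \ref{acyclic}, applied to each eigenspace, $\Psi$ is thus congruent modulo $J$ to the $(-3)$-th power of
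$$
A_Y^2\to A_C,
$$
the map given by $\pi_1^*$ on $\Phi^+$ and by $\pi_2^*$ on $\Phi^-$. This map is defined over $R$, and it is an isomorphism away from $\bar J$. By (M2) and (\ref{KS}), on differentials $\pi_1^*$ vanishes to order one along $C_2$, and $\pi_2^*$ vanishes to order one along $C_1$. So the map is a unit times $\bar J^{\,2r}$. Hence $(h_g^3/h)^9$ is congruent modulo $J$ to a unit times $\bar J^{-6r}$. \qed

\section{Galois representations of weight one}

In this section we prove Theorem \ref{galois}. We first isolate a summand of the cohomology to which Eisenstein series do not contribute.

\subsection{}
Let $U\subset\GL_2(\Z/4)$ be the group of matrices ${\rm diag}(1,*)$, and let $Y=X(4)/U$ over $\Z[1/2]$. This is a neat curve of genus $0$, with $d=24$, six cusps and $\deg\omega=2$. The matrices
$$
g_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
g_2=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad
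g_3=\begin{pmatrix}3&2\\2&3\end{pmatrix}
$$
form a conjugacy class in $\SL_2(\Z/4)$. They centralize $U$, they generate a group $(\Z/2)^3$, and $g_1g_2g_3=-1$. This group has four odd characters. One of them, $\epsilon$, is $-1$ on every $g_i$. The other three, $\epsilon_i$, are $-1$ on $g_i$ only. Accordingly, $\N$ is the direct sum of four complexes, and $h(Y,q)=h_\epsilon h_1h_2h_3$.

The curves $Y_i=Y/\la g_i\ra$ are neat, because all traces in the corresponding congruence subgroups are $\equiv2$ modulo $8$. They have $d=12$, and $h(Y_i,q)=h_1h_2h_3/h_i$. So
$$
h_\epsilon^2=h(Y,q)^2\Big/\prod_{i=1}^3h(Y_i,q).
$$
Theorem \ref{main}(b) now gives, for some integer $a$,
\begin{equation}\label{heps}
h_\epsilon^{288}\equiv\pm2^aM_q^{192}\pmod q .
\end{equation}

Each cusp of $Y$ or of $C$ is fixed by some $g_i$ which acts trivially on the fiber of the Hodge bundle. So in every weight and every odd characteristic, as well as in characteristic zero, forms of type $\epsilon$ are cusp forms. It follows that $\RG(Y,\omega)^\epsilon=0$, and hence that $\N^\epsilon=\RG(C,L)^\epsilon$. The group $\Hr^0(C,L)^\epsilon$ is finite and torsion free, so it vanishes. Thus $h_\epsilon=\#\Hr^1(C,L)^\epsilon$.

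In view of (\ref{heps}) and Merel's theorem, Theorem \ref{galois} follows from the next result.

\begin{prop}
Every prime $\ell$ which divides $h_\epsilon$ is exotic for $q$.
\end{prop}

\begin{proof}
We have $\ell\nmid 2q$, and $\Hr^0(C_{\Flb},L)^\epsilon\neq0$ by base change. This space is stable under the Hecke operators $T_n$ with $n$ prime to $2q\ell$. Let $f$ be an eigenvector. The substitution $z\mapsto4z$ identifies $C$ geometrically with the modular curve of $\Gamma_1(4)\cap\Gamma_0(16q)$. So $f$ is a Katz cusp form of weight one, level $16q$ and character $\chi_{-4}$. The associated semisimple representation $\rho$ has determinant $\chi_{-4}$. It is unramified at $\ell$ (see [Wi] and the references there).

Multiply $f$ by the Hasse invariant. Cusp forms of weight $\ell\geq3$ lift to characteristic zero, and the projector onto type $\epsilon$ is $\ell$-integral. By [DS, Lemme 6.11], there is an eigenform $f'\in S_\ell(\Gamma_0(16q),\chi_{-4})$ of type $\epsilon$ whose Galois representation $\rho'$ lifts $\rho$.

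Forms of level dividing $8q$ are fixed by $g_2$, and their translates under $z\mapsto2z$ are fixed by $g_1$. So the space of forms which are old at $2$ has no component of type $\epsilon$. The newform attached to $f'$ therefore has level $16$ or $16q$. By Carayol's theorem [Car], $\rho'$ has conductor exponent $4$ at $2$, and inertia at $q$ acts unipotently. The conductor of $\rho$ thus divides $16q$. The Swan conductor of $\rho'$ at $2$ is at least $2$. Since $\ell$ is odd, the same is true of $\rho$.

Suppose that $\rho=\chi_1\oplus\chi_2$. Both characters are unramified outside $2$. Their conductor exponents lie in $\{0,2,3,4\}$ and have sum at most $4$, and $\chi_1\chi_2=\chi_{-4}$. Hence $\rho=1\oplus\chi_{-4}$. This has Swan conductor $1$, which is a contradiction. So $\rho$ is irreducible.

Suppose that the image of $\rho$ has order prime to $\ell$. Then $\rho$ is unramified at $q$. It lifts to an odd irreducible complex representation, with determinant $\chi_{-4}$ and conductor dividing $16$. Such a representation is modular by [KW, \S 10]. We obtain a non-zero cusp form of weight one and character $\chi_{-4}$ on $\Gamma_0(16)$. Its square is a non-zero cusp form of weight two on $\Gamma_0(16)$. This is impossible, because $X_0(16)$ has genus zero.

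The image of $\rho$ is therefore irreducible and of order divisible by $\ell$. By Dickson's classification, it contains a conjugate of $\SL_2(\Fl)$.
\end{proof}

\end{document}
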